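\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\defect}{\operatorname{def}}
\newcommand{\eps}{\varepsilon}

\title{Sharp isoperimetric functions for surfaces in hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact $2$-complex in which null-homotopic loops of length $m$ bound discs of area at most $Nm$. We show that a surface diagram in $X$ with boundary length $m$ and first Betti number $b$ can be replaced by one with the same boundary and topology and with area at most $Nm+Kb\log(2+m/b)$, where $K$ does not depend on the surface. Torsion is allowed, and the logarithmic error term is necessary. This settles two questions of Arenas and Wise.
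\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected $2$-complex. Call $N$ a \emph{disc constant} for $X$ if every null-homotopic closed combinatorial path $P$ bounds a disc diagram of area at most $N|P|$. A disc constant exists exactly when $\pi_1X$ is hyperbolic. Arenas and Wise \cite[Theorem 3.1]{AW} extended this to surfaces: paths of total length $m$ that bound a diagram of genus $g$ with $n$ boundary circles bound one of area at most $k_{gn}m$, provided none of them represents a nontrivial torsion element. Their estimate for $k_{gn}$ involves $(12|\chi|+1)!$. They asked whether the hypothesis on torsion can be dropped \cite[Question 1.4]{AW}, and whether a single linear function bounds all the $(g,n)$-isoperimetric functions $f_{gn}$ \cite[Question 1.6]{AW}.

We remove the hypothesis, and replace $k_{gn}$ by the disc constant itself, up to a logarithmic error. Write $b(S)=1-\chi(S)$ for the first Betti number of a connected surface diagram. It equals $2g+n-1$ in the orientable case.

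\begin{theorem}\label{thm:main}
Let $X$ be a compact connected $2$-complex with $\pi_1X$ hyperbolic, and let $N$ be a disc constant for $X$. There is a constant $K$ with the following property. For every connected surface diagram $S\to X$, orientable or not, with $b=b(S)\geq1$, there is a diagram $S'\to X$ with the same boundary paths and the same topological type such that
\[
\area(S')\ \leq\ N|\partial S|+K\,b\log\Big(2+\frac{|\partial S|}{b}\Big).
\]
\end{theorem}

\begin{corollary}\label{cor:global}
There is a constant $K'$, depending only on $X$, such that:
\begin{enumerate}
\item $f_{gn}(m)\leq K'(m+g)$ for all $g,n,m$.
\item The boundary paths of any connected diagram $S\to X$ of genus $g$ bound a connected diagram of the same orientability, of genus at most $g$, and of area at most $K'|\partial S|$.
\end{enumerate}
\end{corollary}

So the first question has a positive answer. The second has a positive answer if the surface may be compressed, as it may in \cite[footnote 1]{AW}. If the genus must be kept exactly, the answer is negative, and the term $g$ in (1) is needed (Remark~\ref{rem:genus}).

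On a surface of curvature $-1$, area is at most boundary length plus a multiple of $|\chi|$. One might therefore expect that the logarithm in Theorem~\ref{thm:main} can be deleted. It cannot, for any $(g,n)$ other than that of the disc.

\begin{theorem}\label{thm:sharp}
There are a compact $2$-complex $X$, a disc constant $N$ for $X$, and a constant $D$ such that the following holds. If $b=2g+n-1\geq1$ and $M\geq(2b)^D$, then some $m\in[M,34M]$ satisfies
\[
f_{gn}(m)\ \geq\ Nm+\tfrac1{10}\,b\log m .
\]
\end{theorem}

We also determine when the bound can be met by a map inducing the \emph{given} homomorphism of fundamental groups. This is always possible if and only if nontrivial torsion elements have finite centralisers. See Theorem~\ref{thm:class}.

\subsection{A combinatorial form of Gromov's trick}
In negative curvature, Gromov bounds the area of a surface by cutting it into $O(|\chi|)$ triangles of bounded area \cite{Gro}. As Arenas and Wise point out, this fails in a hyperbolic complex, where the sides of a triangle can run in parallel without converging.

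We replace each side by a sequence of finite sets, cut out by imposing a threshold $t$ on visual metrics. On average over $t$, the three sequences of a triangle coincide in pairs, apart from boundedly many terms. So a single $t$ gives total defect $O(b)$ over a whole triangulation. This yields a graph of length $O(b)$ that cuts the core of the surface into discs, together with some annuli and M\"obius bands carrying torsion. The logarithm is the cost of joining this graph to the given boundary.

\subsection{Related results}
Cylinders and their slices are due to Rips and Sela \cite{RS}, and our slicing follows theirs. For a family of $T$ triangles they obtain defect $O(T)$ in each triangle; see also \cite[\S2]{KMTV}. Delzant \cite{Del} used slices to draw tracks on $2$-complexes, as we do, and Dahmani and Guirardel \cite{DG} adapted them to torsion. Cylinders with uniformly bounded defect were constructed for cubulated hyperbolic groups by Lazarovich and Sageev \cite{LS}, and for residually finite ones by Petyt, Spriano and Zalloum \cite{PSZ}. We need only a bound on the average, which we prove directly for all hyperbolic groups. Obtaining bounded area by averaging is in the spirit of Mineyev's homological bicombing \cite{Min}. Our leaves play the role of the horizontal paths of \cite{AW}.

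Surface diagrams also encode quadratic equations. These were studied over hyperbolic groups, torsion included, by Ol'shanskii \cite{Ols} and by Grigorchuk and Lysionok \cite{GL}. Duncan and Fulthorp \cite{DF} describe an element of genus $g$, up to conjugacy, by a Wicks form with insertions of total length $O(g\log g)$. Kharlampovich, Mohajeri, Taam and Vdovina \cite{KMTV} bound the lengths of solutions polynomially in the torsion-free case. These estimates give neither linear dependence on the genus nor the leading term $N|\partial S|$.

\subsection{Further directions}
Theorem~\ref{thm:sharp} does not cover boundaries that are short compared with the genus. In that range our error term is within a factor $O(\log 2b)$ of $b$, and we leave the following open.

\begin{question}
Is the error term of Theorem~\ref{thm:main} also of the right order when $|\partial S|\leq(2b)^D$?
\end{question}

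\subsection{Structure of the paper}
Section~\ref{sec:class} fixes terminology and records two facts about hyperbolic graphs. Section~\ref{sec:cyl} states the cutting result behind Theorem~\ref{thm:main} and constructs the slices. Section~\ref{sec:leaves} proves the cutting result. Section~\ref{sec:diag} converts the resulting maps into diagrams, and completes the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:global}. Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}, and Section~\ref{sec:htpy} treats prescribed homotopy classes.

\section{Classical statements}\label{sec:class}

Fix a compact connected combinatorial $2$-complex $X$ with $G=\pi_1X$ hyperbolic, and a disc constant $N$. The letter $C$ denotes positive constants that depend only on $X$ and $N$, and may change from one occurrence to the next.

\subsection{Diagrams and fillings}

\begin{definition}
A \emph{surface diagram} is a combinatorial map $S\to X$, where $S$ is a compact $2$-complex embedded in a compact surface $\bar S$ with nonempty boundary that is a regular neighbourhood of $S$. Our diagrams are connected. The circles of $\partial\bar S$ determine the \emph{boundary paths} $P_1,\dots,P_n$. We put $|\partial S|=\sum|P_i|$, and $\area(S)$ is the number of $2$-cells. Diagrams $S,S'$ have the same \emph{type} if some homeomorphism $\bar S\to\bar S'$ matches their boundary paths.
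\end{definition}

Attaching a polygon, called a \emph{cap}, along each $P_i$ turns $S$ into a closed surface $\hat S$. Conversely, take caps labelled by nontrivial closed paths, and finitely many copies of $2$-cells of $X$. Glue all their sides in pairs, compatibly with the maps to $X$. If the resulting closed surface is connected, then deleting the open caps leaves a surface diagram.

\begin{definition}
A \emph{filling} is a map $f:\Sigma\to X$ from a compact connected surface with nonempty boundary that restricts to a closed combinatorial path on each boundary circle. It is \emph{admissible} if there are finitely many disjoint closed discs in the interior of $\Sigma$, each mapped by the characteristic map of a $2$-cell, whose complement maps into $X^1$. The number of discs is $\area(f)$. We put $b(\Sigma)=1-\chi(\Sigma)$.
\end{definition}

A diagram $S\to X$ gives an admissible filling $\bar S\to X$ of the same area. By transversality, every filling is homotopic relative to its boundary to an admissible one.

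\subsection{Isoperimetry}
Following \cite{AW}, consider the $n$-tuples of closed paths of total length $m$ that bound an orientable diagram of genus $g$, and take for each the least area of such a diagram. The supremum of these areas is $f_{gn}(m)$.

Put $\Psi(b,m)=b\log(2+m/b)$ and $\Psi(0,m)=0$. This function is nondecreasing in each variable. It is concave and homogeneous of degree one, hence superadditive. Moreover
\[
b\log2\leq\Psi(b,m)\leq b+m,\qquad \Psi(cb,m)\leq c\,\Psi(b,m)\quad(c\geq1).
\]

\subsection{Hyperbolic graphs}
Let $d$ be the edge metric on the vertices of $\widetilde X$, and let $(x|y)_v=\frac12\big(d(x,v)+d(y,v)-d(x,y)\big)$. Fix an integer $\delta\geq1$ such that all vertices satisfy
\begin{equation}\label{eq:hyp}
(x|z)_v\geq\min\{(x|y)_v,(y|z)_v\}-\delta .
\end{equation}
Equivalently,
\begin{equation}\label{eq:four}
d(u,v)+d(x,y)\leq\max\{d(x,u)+d(v,y),\,d(x,v)+d(u,y)\}+2\delta .
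\end{equation}
Put $R=10\delta$, and define $\eps$ by $e^{2\eps\delta}=2$. Let $\nu$ bound the number of vertices in a ball of radius $R$. Define
\[
\rho_v(x,y)=\inf\sum_{i=1}^k e^{-\eps(x_{i-1}|x_i)_v},
\]
where the infimum is over chains of vertices $x=x_0,\dots,x_k=y$ with $k\geq1$. This is the usual construction of a visual metric \cite[III.H.3]{BH}. Each $\rho_v$ is symmetric and satisfies the triangle inequality, and the family $(\rho_v)$ is $G$-invariant.

\begin{lemma}\label{lem:visual}
$\frac12e^{-\eps(x|y)_v}\leq\rho_v(x,y)\leq e^{-\eps(x|y)_v}$.
\end{lemma}

\begin{proof}
The upper bound is clear. We show by induction on $k$ that $e^{-\eps(x|y)_v}\leq2w$ for a chain of total weight $w$. Choose a link such that the links before it, and the links after it, each have total weight at most $w/2$. By induction, replacing each of these two subchains by a single link gives a chain of at most three links, each of weight at most $w$. Now apply \eqref{eq:hyp} twice.
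\end{proof}

The next lemma is a form of exponential divergence. It is the only source of the logarithm.

\begin{lemma}\label{lem:collar}
Let $P$ be a combinatorial path in $\widetilde X$ from $x$ to $y$. Let $z_1,\dots,z_k$ be vertices on a geodesic from $x$ to $y$. Put $s_j=d(x,z_j)$ and $s_{k+1}=d(x,y)$, and suppose that $s_{j+1}\geq s_j+R$ for $1\leq j\leq k$. Then there are vertices $p_1,\dots,p_k$, occurring in this order along $P$ and not necessarily distinct, with
\[
\sum_j d(z_j,p_j)\leq C\,\Psi(k,|P|).
\]
\end{lemma}

\begin{proof}
Along $P$ the function $h(q)=(q|y)_x$ goes from $0$ to $d(x,y)$ in steps of size at most $1$. For $1\leq j\leq k+1$, let $q_j$ be the first vertex of $P$ with $h(q_j)\geq s_j$. Then $h(q_j)<s_j+1$. Let $Q_j$ be the subpath from $q_j$ to $q_{j+1}$. It is nontrivial. Let $p_j$ be a vertex of $Q_j$ nearest to $z=z_j$.

Every vertex $q$ satisfies $(q|y)_z-(q|x)_z=h(q)-s_j$, and one of these two products is at most $\delta$ by \eqref{eq:hyp}. Hence $(q_j|y)_z<\delta+1$ and $(q_{j+1}|y)_z\geq R$. By \eqref{eq:hyp} again, $(q_j|q_{j+1})_z<2\delta+1$. Using the vertices of $Q_j$ as a chain, we get
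\[
\tfrac12e^{-\eps(2\delta+1)}\leq\rho_z(q_j,q_{j+1})\leq|Q_j|\,e^{-\eps(d(z,p_j)-1/2)} .
\]
So $d(z_j,p_j)\leq\eps^{-1}\log|Q_j|+C$. Since $\sum|Q_j|\leq|P|$, the lemma follows from the concavity of $\log$.
\end{proof}

\section{Cylinders and slices}\label{sec:cyl}

Theorem~\ref{thm:main} rests on the following statement.

\begin{proposition}\label{prop:cut}
Let $f:\Sigma\to X$ be a filling with boundary length $m$ and $b=b(\Sigma)\geq1$. After a homotopy of $f$ relative to $\partial\Sigma$, there is a finite graph $\Gamma$ with $\partial\Sigma\subset\Gamma\subset\Sigma$, whose edges map to possibly trivial combinatorial paths, such that:
\begin{enumerate}
\item The images of the edges not in $\partial\Sigma$ have total length at most $C\Psi(b,m)$.
\item Cutting $\Sigma$ along $\Gamma$ yields discs, and at most $Cb$ annuli and M\"obius bands.
\item Each boundary circle of these annuli and M\"obius bands maps to a path of length at most $10R$ that represents an element of finite order.
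\end{enumerate}
\end{proposition}

\begin{corollary}\label{cor:fill}
For every filling $\Sigma\to X$ with boundary length $m$, there is an admissible filling $\Sigma\to X$ with the same restriction to $\partial\Sigma$ and with area at most $Nm+C\Psi(b(\Sigma),m)$.
\end{corollary}

\begin{proof}
We may assume $b=b(\Sigma)\geq1$. The boundary paths of the discs in Proposition~\ref{prop:cut} are null-homotopic and have total length at most $m+C\Psi(b,m)$. Refill them using the disc constant. By (3), there are only finitely many possible boundaries for the annuli and M\"obius bands. For each boundary that has a filling by the surface in question, fix an admissible one once and for all. Using these adds at most $Cb$ to the area.
\end{proof}

\noindent\textbf{Organisation of the proof.} The rest of this section takes place in $\widetilde X$ and concerns a single triangle. In Section~\ref{sec:leaves} we assemble the triangles and prove Proposition~\ref{prop:cut}.

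\subsection{Cylinders}
For $t\in[\frac14,\frac12)$ and vertices $x,y$, define the \emph{cylinder}
\[
\mathcal C_t(x,y)=\{v\in\widetilde X^0:\rho_v(x,y)>t\}.
\]
We omit $t$ when it is fixed, and write $|v|=d(x,v)$. By Lemma~\ref{lem:visual}, the cylinder contains the vertices of all geodesics from $x$ to $y$, and its elements satisfy $(x|y)_v\leq4\delta$. Together with \eqref{eq:four}, this gives, for $u,v\in\mathcal C(x,y)$,
\begin{gather}
d(x,y)\leq|v|+d(v,y)\leq d(x,y)+R,\label{eq:c1}\\
d(u,v)\leq\big||u|-|v|\big|+R.\label{eq:c2}
\end{gather}
In particular, at most $\nu$ vertices of a cylinder have any given value of $|v|$.

\begin{construction}[Slices]
For $u,v\in\mathcal C(x,y)$, let $\sigma(u,v)$ be the sign of $|v|-|u|$ if $d(u,v)>2R$, and let $\sigma(u,v)=0$ otherwise. Put
\[
H_{xy}(v)=\sum_{u\in\mathcal C(x,y)}\sigma(u,v).
\]
The \emph{slices} $A_1,\dots,A_k$ of $\mathcal C(x,y)$ are the nonempty level sets of $H_{xy}$, listed in increasing order of the value.
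\end{construction}

\begin{lemma}\label{lem:slices}
\begin{enumerate}
\item The sequence of slices is $G$-equivariant, and exchanging $x$ and $y$ reverses it.
\item If $H_{xy}(v)\leq H_{xy}(v')$ then $|v|\leq|v'|+4R$. Hence slices have diameter at most $5R$.
\item Vertices in consecutive terms of $\{x\},A_1,\dots,A_k,\{y\}$ are at distance at most $10R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Equivariance is clear. If $\sigma(u,v)=1$ then $|v|-|u|>R$ by \eqref{eq:c2}, so $d(y,v)<d(y,u)$ by \eqref{eq:c1}. Hence $H_{yx}=-H_{xy}$.

(2) Suppose $|v|>|v'|+4R$. Each $u$ has $|v|-|u|>2R$ or $|u|-|v'|>2R$, so $\sigma(u,v)=1$ or $\sigma(u,v')=-1$. Thus $\sigma(u,v)\geq\sigma(u,v')$, with strict inequality for $u=v'$. So $H_{xy}(v)>H_{xy}(v')$. The diameter bound follows from \eqref{eq:c2}.

(3) Since $x$ lies in the cylinder, (2) shows that all of $A_1$ is within $4R$ of $x$. The other end is symmetric. Let $v\in A_i$ and $v'\in A_{i+1}$, so $|v|\leq|v'|+4R$. If $|v'|\geq|v|+8R+2$, then a geodesic from $x$ to $y$ has a vertex $w$ with $|w|=|v|+4R+1$. By (2), its slice lies strictly between $A_i$ and $A_{i+1}$, which is absurd. So $d(v,v')\leq9R+1$ by \eqref{eq:c2}.
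\end{proof}

\subsection{Triangles}
A \emph{matching} for a triple of vertices $(x,y,z)$ consists of integers $k_x,k_y,k_z\geq0$ with two properties. First, the first $k_x$ slices of $\mathcal C(x,y)$ and of $\mathcal C(x,z)$ coincide term by term, and likewise at $y$ and at $z$. Second, on each of the three sides, no slice is counted from both ends. The \emph{defect} $\defect_t(x,y,z)$ is the least total number of slices on the three sides that a matching leaves uncounted. It is a step function of $t$.

\begin{lemma}\label{lem:defect}
$\displaystyle\int_{1/4}^{1/2}\defect_t(x,y,z)\,dt\leq C$ for all vertices $x,y,z$.
\end{lemma}

\begin{proof}
Let $\alpha=(y|z)_x$. Let $r_x=r_x(t)$ be the least $r\geq0$ such that $\mathcal C_t(x,y)$ and $\mathcal C_t(x,z)$ contain the same vertices with $|v|<\alpha-r$. Define $r_y$ and $r_z$ similarly.

The set of $t$ for which a vertex $v$ lies in exactly one of these two cylinders has measure at most
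\[
|\rho_v(x,y)-\rho_v(x,z)|\leq\rho_v(y,z)\leq e^{-\eps(y|z)_v}\leq e^{-\eps(\alpha-|v|)} .
\]
This set is empty unless $v\in\mathcal C_{1/4}(x,y)\cup\mathcal C_{1/4}(x,z)$, which leaves at most $2\nu$ vertices for each value of $|v|$. Since $2(\alpha-|v|)$ is an integer,
\begin{equation}\label{eq:mean}
\int_{1/4}^{1/2}r_x\,dt\leq2\nu\sum_{j\geq1}\frac j2\,e^{-\eps j/2}\leq C .
\end{equation}

Now fix $t$. If $|v|<\alpha-r_x-2R$ and $|u|\geq\alpha-r_x$, then $\sigma(u,v)=-1$. Hence $H_{xy}-H_{xz}$ is constant on the set $Z$ of vertices of the two cylinders with $|v|<\alpha-r_x-2R$.

Among the vertices of $Z$ with $|v|<\alpha-r_x-6R$, choose $v_0$ maximising $H_{xy}$. If there is no such vertex, put $k_x=0$. By Lemma~\ref{lem:slices}(2), in both cylinders the slices up to and including that of $v_0$ lie in $Z$. These two initial sequences therefore coincide, and we let $k_x$ be their length. Define $k_y$ and $k_z$ in the same way.

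A vertex of $\mathcal C(x,y)$ in a slice counted from $x$ has $d(x,v)<\alpha$. A vertex in a slice counted from $y$ has $d(y,v)<(x|z)_y=d(x,y)-\alpha$. These exclude each other, so we have a matching. By \eqref{eq:c1}, a vertex in an uncounted slice of $\mathcal C(x,y)$ satisfies
\[
\alpha-r_x-6R\leq|v|\leq\alpha+r_y+7R .
\]
There are at most $\nu(r_x+r_y+13R+1)$ such vertices. Sum over the three sides and use \eqref{eq:mean}.
\end{proof}

\section{Rungs, leaves, and collars}\label{sec:leaves}

This section proves Proposition~\ref{prop:cut}. Orientability plays no role.

\subsection{Subdividing the surface}
Write $\Sigma$ as the union of a smaller copy $\Sigma_0$ and $n$ boundary collars. Homotope $f$ so that it is constant along the fibres of the collars. On each circle of $\partial\Sigma_0$, place a \emph{base vertex} on the fibre through the initial point of the boundary path. Call these fibres the \emph{base fibres}.

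As $\Sigma_0$ is not a disc, it can be built by gluing triangles along their sides so that its only vertices are the base vertices. The number of triangles is $n-2\chi(\Sigma)\leq3b$, since $n\leq b+1$.

Lift $f$ to an equivariant map $\tilde f:\widetilde\Sigma\to\widetilde X$. Each triangle determines a triple of vertices of $\widetilde X$, up to translation. By Lemma~\ref{lem:defect}, we can fix $t$ and matchings of these triples that leave at most $Cb$ slices uncounted in total.

\begin{construction}[Rungs and leaves]
Suppose the ends of an edge of $\widetilde\Sigma_0$ map to $x$ and $y$. Place in its interior one \emph{node} for each slice of $\mathcal C(x,y)$, in order. By Lemma~\ref{lem:slices}(1) this can be done equivariantly, so the nodes descend to $\Sigma_0$. The segments into which they divide the edges are called \emph{vertical}.

At each corner of each triangle, join the matched nodes by disjoint parallel arcs, called \emph{rungs}. They cut the triangle into \emph{rectangles} between consecutive rungs at a corner, at most three corner triangles, and one central polygon. The corner triangles and central polygons are the \emph{exceptional cells}. Together they have at most $Cb$ sides.

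A \emph{leaf} is a component of the union of the nodes and rungs. A node meets at most one rung on each side of its edge, so a leaf is a point, an arc or a circle. A leaf is \emph{special} if it meets an exceptional cell. There are at most $Cb$ special leaves.
\end{construction}

All nodes on a component of the preimage of a leaf in $\widetilde\Sigma_0$ carry the same slice. The stabiliser of this component therefore preserves a nonempty finite set of vertices of $\widetilde X$. As $G$ acts freely, every closed leaf maps to an element of finite order.

Ignore one rung of each closed leaf. Every leaf is then contractible, so $\pi_1\Sigma$ permutes its lifts freely. We can thus choose, equivariantly, one vertex in the slice carried by each lift. Homotope $f$, relative to $\partial\Sigma$ and the base fibres, so that $\tilde f$ sends each node to the chosen vertex, and sends each rung and vertical segment to a geodesic. This is possible because $\widetilde X$ is simply connected.

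All rungs now map to points, except possibly the ignored ones. By Lemma~\ref{lem:slices}, the image of an entire leaf has length at most $5R$, and the image of a vertical segment has length at most $10R$.

Let $\Gamma_0$ be the union of $\partial\Sigma_0$, the boundaries of the exceptional cells, and the special leaves. The images of its edges outside $\partial\Sigma_0$ have total length at most $Cb$.

\begin{lemma}\label{lem:pieces}
Every piece obtained by cutting $\Sigma_0$ along $\Gamma_0$ is a disc, an annulus or a M\"obius band. In the last two cases, each boundary circle runs once or twice around a closed special leaf.
\end{lemma}

\begin{proof}
Exceptional cells are discs. Any other piece $M$ is a compact surface with nonempty boundary, tiled by rectangles. Consider a vertex of $M$. It comes from a node $p$.

If the leaf of $p$ is not special, then all cells at $p$ are rectangles and no cut is made there. The vertex is either interior, with four corners, or lies on $\partial\Sigma_0$, with two corners glued along a rung. If the leaf of $p$ is special, then all rungs at $p$ are cut. The vertex lies on $\partial M$, and has either one corner, or two corners glued along a vertical segment.

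Give every corner the angle $\pi/2$. By Gauss--Bonnet, $4\chi(M)$ is the number of vertices with one corner. So $M$ is a disc, or else it is an annulus or M\"obius band with no such vertices. In the latter case each boundary circle is entirely vertical or consists entirely of rungs. A vertical circle would be a whole component of $\partial\Sigma_0$, which is impossible because base vertices do not lie on rectangles. A circle of rungs crosses an edge of the triangulation at each of its vertices, so it covers a closed special leaf. The degree is at most two, since a rung has two sides.
\end{proof}

Each special leaf accounts for at most two such boundary circles. So there are at most $Cb$ annuli and M\"obius bands, and they satisfy Proposition~\ref{prop:cut}(3). They do not meet $\partial\Sigma_0$.

\subsection{Absorbing the collars}
It remains to remove the long parts of $\partial\Sigma_0$ from $\Gamma_0$. \emph{Mark} the base vertices and the points where special leaves meet $\partial\Sigma_0$. There are at most $Cb$ marked points, and the rest of $\Gamma_0$ meets $\partial\Sigma_0$ only at marked points.

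Cut one collar along its base fibre, and lift the resulting square. Its top side maps to a lift $P$ of a boundary path, running from $x$ to $y$, say. The marked points on its bottom side map, in order, to vertices $x=y_0,y_1,\dots,y_l=y$ of $\mathcal C(x,y)$. By Lemma~\ref{lem:slices}(2) and \eqref{eq:c1},
\begin{equation}\label{eq:mono}
|y_i|\leq|y_j|+4R\qquad(i\leq j).
\end{equation}
Call the segment between the $j$th and $(j+1)$st marked points \emph{long} if $|y_{j+1}|\geq|y_j|+10R$. For any other segment, $d(y_j,y_{j+1})\leq11R$ by \eqref{eq:c2} and \eqref{eq:mono}. Homotope $f$, relative to the rest of $\Gamma_0$, to $\partial\Sigma$ and to the base fibres, so that these other segments map to geodesics.

For each long segment, with initial vertex $y_j$, let $z_j$ be the vertex with $|z_j|=|y_j|$ on a fixed geodesic from $x$ to $y$. By \eqref{eq:c1} it exists and is at least $9R$ from $y$. By \eqref{eq:c2} it is within $R$ of $y_j$. By \eqref{eq:mono}, the $z_j$ occur in order and are at least $6R$ apart. Let $p_j$ be the vertices of $P$ given by Lemma~\ref{lem:collar}.

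Draw an arc across the square from the initial point of each long segment to the corresponding $p_j$. The endpoints occur in the same order on both sides, so the arcs can be given disjoint interiors. Homotope $f$ inside the square so that they map to geodesics. If there are $k$ long segments, these geodesics have total length at most $C\Psi(k,|P|)$. The arcs cut the square into discs, each of which has at most one long segment in its boundary.

\begin{proof}[Proof of Proposition~\ref{prop:cut}]
Carry this out in every collar. Let $\Gamma$ be the union of $\Gamma_0$, $\partial\Sigma$, the base fibres and the new arcs, with the open long segments deleted. There are at most $Cb$ segments in all. So superadditivity of $\Psi$ bounds the length in (1) by $Cb+C\Psi(Cb,m)\leq C\Psi(b,m)$.

Deleting a long segment attaches a disc of the collar to a disc piece of $\Sigma_0$ along one boundary arc, and each disc of the collar is attached at most once. The resulting pieces are discs. The annuli and M\"obius bands are untouched. This gives (2) and (3).
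\end{proof}

\section{From fillings to diagrams}\label{sec:diag}

A filling may collapse handles and tubes, whereas a diagram may not. We show that the lost topology can be restored at a cost linear in $b$.

Call a $2$-cell \emph{large} if it has at least three sides. A \emph{gallery} is a sequence of $2$-cells, each with an entry side and a different exit side, in which each exit side is glued to the next entry side. A \emph{strip} in a diagram $S$ is a gallery of $k\geq0$ bigons joining two sides of caps in $\hat S$. When $k=0$ it is an edge that lies on no $2$-cell of $S$.

\begin{lemma}\label{lem:realise}
Let $U\to X$ be a diagram with no strips and with $b(U)\geq1$. Let $f:\Sigma\to X$ be an admissible filling with the same boundary paths as $U$. Then there is a diagram $U'\to X$ and a homeomorphism $\bar U'\cong\Sigma$ matching the boundary paths, such that $\area(U')\leq\area(f)+Cb(\Sigma)$.
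\end{lemma}

\begin{proof}
\emph{Step 1: compressing.} Attach caps to $\Sigma$ to get a closed surface $\hat\Sigma$. Outside the discs of $f$, make $f$ transverse to the midpoints of the edges of $X$. The arcs in the preimage of the midpoints pair up the sides of the discs and the caps. Glue these polygons accordingly, and let $T_1,\dots,T_k$ be the resulting closed surfaces that contain caps. Then $k-1\leq b(\Sigma)$.

Let $W\subset\hat\Sigma$ be a thin regular neighbourhood of the caps, discs and arcs. Each $T_i$ is homeomorphic to a component of $W$ with discs attached along its boundary. Hence
\[
\hat\Sigma\cong T_0\,\#\,T_1\,\#\cdots\#\,T_k
\]
for a closed surface $T_0$ with $2-\chi(T_0)\leq b(\Sigma)$. If $\Sigma$ is oriented, then $T_0$ is orientable and the other $T_i$ inherit orientations. We now form this connected sum out of $2$-cells of $X$.

\emph{Step 2: connected sums.} Suppose two disjoint closed surfaces built from polygons contain edges $e,e'$ with the same image in $X$, and that $e'$ is not a loop. Unglue both edges and reglue the four sides crosswise. This opens $e$ to a bigon and replaces the bigon by the second surface slit along $e'$. So the result is the connected sum. If both surfaces are oriented, one of the two ways of regluing respects the orientations.

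\emph{Step 3: connectors.} The diagram $U$ has a large cell. Otherwise every side of a cap would lead through bigons to a monogon, and $U$ would be a wedge of discs. Since $\hat U$ is connected, some gallery leads from a cap to a large cell. Since $U$ has no strips, every gallery joining two caps contains a large cell.

Take a gallery of either kind and choose a large cell in it. Before and after this cell, delete any stretch between two edges with the same image in $X$, until at most $C$ cells remain. Glue fresh copies of the remaining cells in sequence to form a disc, and double the disc along its boundary. We call the resulting sphere a \emph{connector}. It has area at most $C$, and has two distinguished edges, labelled like the two ends of the gallery. The boundary of the disc has length at least three. So neither edge is a loop, and they share at most one vertex. Step 2 can therefore be applied first at one of them and then at the other.

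\emph{Step 4: assembling.} Since $\hat U$ is connected, any partition of the caps into two nonempty sets is crossed by a gallery of $U$. So $k-1$ connectors, attached at sides of caps, join $T_1,\dots,T_k$ into their connected sum.

If $T_0$ is not a sphere, triangulate it with at most $Cb(\Sigma)$ triangles. Subdivide barycentrically, and colour the vertices by dimension. Take the large cell at the end of a gallery from a cap, and regard it as a triangle by colouring three of its corners. Identify every small triangle of $T_0$ with this cell according to the colours. This builds $T_0$ from at most $Cb(\Sigma)$ copies of the cell, and one more connector attaches it.

When $\Sigma$ is oriented, make all these sums respect orientations. Delete the open caps to obtain $U'$. The classification of surfaces gives the required homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
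Let $m=|\partial S|$, and suppose $S$ has $s$ strips. Delete their open edges and open bigons. What remains is a disjoint union of diagrams $U_j$ with no strips. Writing $m_j=|\partial U_j|$ and $b_j=b(U_j)$, we have
\[
2s+\sum m_j=m,\qquad\sum b_j\leq b .
\]
The surface $\bar S$ is obtained from the $\bar U_j$ by attaching one $1$-handle for each strip. So replacing each $U_j$ by a diagram of the same type, and reattaching the strips, preserves the type of $S$.

If $b_j=0$, replace $U_j$ by a disc diagram of area at most $Nm_j$. Otherwise, Corollary~\ref{cor:fill} and Lemma~\ref{lem:realise} give a replacement of area at most $Nm_j+C\Psi(b_j,m_j)$.

Now treat the strips one at a time. If the two end vertices of a strip are distinct in the current diagram, then it is an edge or an embedded disc with boundary of length two. Replace it by a disc diagram of area at most $2N$. Substituting a disc diagram for an embedded disc does not change the type.

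If the two end vertices coincide, orient all edges of the strip from one end to the other. Delete stretches between edges with the same oriented image in $X$, until at most $C$ bigons remain. Each such strip contributes a free factor $\mathbb Z$ to the fundamental group of the diagram, so there are at most $b$ of them.

The final area is at most
\[
N\Big(2s+\sum m_j\Big)+C\sum\Psi(b_j,m_j)+Cb\ \leq\ Nm+C\Psi(b,m).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:global}]
We may assume that the diagram is not a point, so $n\leq m$. Then (1) follows from $\Psi(b,m)\leq b+m$.

For (2), keep the notation of the last proof, and let $b_j\geq1$. Suppose first that $U_j$ is orientable. The sum of its coherently oriented boundary paths is a cellular $1$-boundary in $X$ of $\ell^1$-norm at most $m_j$. The group of $1$-boundaries is free abelian of finite rank, so the boundary map has a linear section. Hence this sum bounds an integral $2$-chain of norm at most $Cm_j$. Glue the cells of this chain and the caps in cancelling pairs of sides. Discard components without caps, remove the open caps, and join the thickened components by tubes that map to paths. This gives an oriented filling $\Sigma_j\to X$ of the same oriented paths, with $b(\Sigma_j)\leq Cm_j$.

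If $U_j$ is nonorientable, do the same modulo $2$, and add a crosscap that maps to a point. In both cases, if $b(\Sigma_j)<b_j$, use Lemma~\ref{lem:realise} to replace $U_j$ by a diagram with thickening $\Sigma_j$.

Reattaching the strips gives a connected diagram $S_1$ with the boundary paths and orientability of $S$, and with $b(S_1)\leq\min\{b(S),Cm\}$. Apply Theorem~\ref{thm:main} to $S_1$, or use the disc constant if $b(S_1)=0$.
\end{proof}

\begin{remark}\label{rem:genus}
Let $L$ bound the number of sides of a $2$-cell of $X$. A diagram $S$ has at most $\frac12(L\area(S)+|\partial S|)$ edges, and at least $b(S)$ edges. So
\[
L\area(S)\geq2b(S)-|\partial S| .
\]
If $X$ has a large cell, then Step 4 builds closed surfaces of every genus from copies of it. Regarding one copy as a cap, we see that its boundary path bounds diagrams of every genus. Thus $f_{g1}(m)$ grows linearly in $g$ for a fixed $m$.
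\end{remark}

\section{The logarithm is necessary}\label{sec:sharp}

In our example the universal cover has two parallel sheets. A disc can be filled within one sheet. A suitable annulus is forced to change sheets in each of its logarithmically many layers.

\subsection{The complex}
Let $B$ be the closed surface of genus two obtained by identifying opposite sides of a regular hyperbolic octagon with angles $\pi/4$. It has one vertex, and its four edges are closed geodesics. Let $a$ be one of them. The universal cover $\widetilde B$ is tiled by octagons, eight at each vertex.

H\"aggstr\"om, Jonasson and Lyons \cite[Theorem 4.1]{HJL} showed that a regular hyperbolic tessellation with vertex degree $p$ and face degree $q$ has edge isoperimetric constant $(p-2)\sqrt{1-4/((p-2)(q-2))}$. Applied to the dual of $\widetilde B$, this says that any finite set $U$ of octagons has at least $\sqrt{32}\,|U|$ boundary edges. Closed paths decompose into simple cycles and backtracks, so $1/\sqrt{32}$ is a disc constant for $B$.

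\begin{construction}
Let $B'\to B$ be a double cover to which $a$ does not lift as a loop. Let $Y$ be the union of $B'$ and the mapping cylinder of $(B')^1\to B^1$. Its $2$-cells are the two octagons of $B'$ and one square for each edge of $B'$. The natural map $Y\to B$ induces an isomorphism of fundamental groups. Let $X$ be obtained from $Y$ by attaching three loops $s,s',t$ at the vertex of $B^1$.
\end{construction}

\begin{lemma}
$N=1+1/\sqrt{32}$ is a disc constant for $X$.
\end{lemma}

\begin{proof}
Every simple cycle in $\widetilde X$ lies in a copy of $\widetilde Y$, so it suffices to treat $Y$. The complex $\widetilde Y$ consists of a middle copy of $\widetilde B^1$, joined by squares to two copies of $\widetilde B$. Suppose a closed path has $l_0$ edges in the middle, and $l_1$ and $l_2$ edges in the two sheets. It can be pushed into the first sheet across $l_0+2l_2$ squares, or into the second across $l_0+2l_1$ squares. One of these numbers is at most $l=l_0+l_1+l_2$. The pushed path has length $l$, and is filled by at most $l/\sqrt{32}$ octagons.
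\end{proof}

\subsection{An annulus}
Let $B_a=\langle a\rangle\backslash\widetilde B$, an open annulus with core $P_0=a$. On one side of the core the octagons form layers. Layer $r$ is the cyclic chain of octagons that meet the cycle $P_r$ from the outside, and $P_{r+1}$ is its outer boundary. Orient each $P_r$ like $a$. Let $\Omega_r$ be the region between $P_0$ and $P_r$.

Let $L_r=|P_r|$. Let $E_r$ be the number of edges leaving $P_r$ outwards, which is also the number of octagons in layer $r$. Then $L_0=1$ and $E_0=3$. Counting sides of octagons and degrees of vertices gives
\[
L_{r+1}=6E_r-L_r,\qquad E_{r+1}=6L_{r+1}-E_r .
\]
Define $\theta>0$ by $\cosh\theta=3$. Then $L_r=\cosh2r\theta$ and $E_r=\cosh(2r+1)\theta$. In particular $L_{r+1}\leq34L_r$, and
\begin{equation}\label{eq:omega}
\area(\Omega_r)=\sum_{j<r}E_j=\frac{\sinh2r\theta}{\sqrt{32}}\geq\frac{L_r-1}{\sqrt{32}} .
\end{equation}
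We also write $P_r$ for the projection of this cycle to $B^1\subset Y$.

\begin{lemma}\label{lem:annulus}
For $r\geq1$, an admissible annulus in $Y$ with boundary paths $a$ and $P_r$ has area at least $N(L_r+1)+2r-1$.
\end{lemma}

\begin{proof}
Lift the annulus to $Y_a=\langle a\rangle\backslash\widetilde Y$. The subgroup $\langle a\rangle$ is maximal cyclic, hence malnormal, so each boundary path has only one closed lift. We obtain a mod $2$ cellular chain $z$ in $Y_a$ with $\partial z=P_0+P_r$. The number of cells of $z$ is at most the area of the annulus.

Let $U$ be the set of octagons of $z$. It lies in the preimage of $B'$, which is the connected double cover of $B_a$. Each edge of this cover lies on exactly one square and is absent from $\partial z$. So $z$ contains one square for each edge of $\partial U$.

The mod $2$ projection of $U$ to $B_a$ has boundary $P_0+P_r$. It therefore equals $\Omega_r$, because $B_a$ carries no nonzero finite $2$-cycle. Hence $U$ contains exactly one of the two lifts of each octagon of $\Omega_r$. Also $\partial U$ contains an edge over each of the $L_r+1$ edges of $P_0\cup P_r$.

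Each of the $r$ layers of $\Omega_r$ lifts to a single cyclic chain, and exactly half of the octagons of that chain lie in $U$. This gives two further edges of $\partial U$ for each layer. So $z$ has at least $\area(\Omega_r)+(L_r+1)+2r$ cells. Now use \eqref{eq:omega}.
\end{proof}

\subsection{Arbitrary genus}
We use the extra loops to force any diagram to contain many such annuli.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $k=g+n-1$, so that $b=k+g$ and $k\geq b/2$. Choose distinct positive words $w_1,\dots,w_b$ in $s,s'$ of length $\lceil\log_22b\rceil$, and put $u_i=w_i^2$. For $i\neq j$, the reduced form of $u_i^{-1}u_j$ begins with $w_i^{-1}$ and ends with $w_j$, so it determines $(i,j)$. For $r\geq1$ let
\[
Q_i=u_iP_ru_i^{-1}\quad(i\leq k),\qquad Q_i=u_ia^{-1}u_i^{-1}\quad(k<i\leq b).
\]
As boundary paths take $V=tQ_1\,tQ_2\cdots tQ_b\,t^{-b}$ and $n-1$ copies of $a^{-1}$. Their total length is $m_r=k(L_r+1)+m_*$, where $m_*\leq Cb\log2b$ does not depend on $r$.

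These paths bound an orientable diagram of genus $g$. Indeed, start with a planar comb with spine $t^b$ and teeth $u_1,\dots,u_b$. At each of the first $k$ tips, attach an annular diagram bounded by $P_r$ and $a^{-1}$, at the initial vertex of $P_r$. For $i\leq g$, also attach the vertex of the other boundary circle of the $i$th annulus to tip $k+i$, respecting orientations.

Now let $S$ be any orientable diagram of genus $g$ with these boundary paths. It has exactly $b$ edges labelled $t$, and they lie on no $2$-cell. Deleting these open edges leaves diagrams whose Euler characteristics sum to $\chi(S)+b=1$. Their boundary paths are the $n-1$ copies of $a^{-1}$ and some new cycles. Each new cycle is a product of words $Q_i$, and each $Q_i$ is used exactly once in total.

Every deleted edge is traversed by $V$ once in each direction. So every new cycle contains one of the subwords between consecutive letters $t^{\pm1}$ of the cyclic word $V$ that is adjacent to a positive letter $t$. All of these subwords are $Q_i$'s, except the empty one preceding the first $t$. Hence at most one new cycle contains no $Q_i$.

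A nonempty product of distinct $Q_i$ is nontrivial in $\pi_1B*F(s,s')$, and so is $a^{-1}$. So at most one of the remaining diagrams is a disc. By the Euler characteristic count, exactly one is a disc, and all the others are annuli.

A product of two or more distinct $Q_i$ has a syllable $u_i^{-1}u_j$ in its cyclically reduced form. It is therefore not conjugate, even after inversion, to $a$ or to a product of other $Q$'s. So each boundary path of each annulus is a single $Q_i$ or a copy of $a^{-1}$. Two paths $Q_i,Q_j$ with $i,j\leq k$ cannot cobound an annulus, because they are coherently oriented and $2[a]\neq0$ in $H_1(X;\mathbb Z)$. After collapsing $s$ and $s'$, Lemma~\ref{lem:annulus} thus applies to $k$ different annuli, and
\[
f_{gn}(m_r)\geq Nm_r+k(2r-1)-Nm_* .
\]

Put $m_0=2k+m_*$. Then $m_0\leq(2b)^C$ and $m_{r+1}\leq34m_r$. Let $D$ be large and $M\geq(2b)^D$. Some $r\geq1$ has $m_r\in[M,34M]$, and then $r\geq\log(m_r/m_0)/\log34\geq\frac14\log m_r$. Hence $k(2r-1)\geq\frac18b\log m_r$, while $Nm_*\leq\frac1{40}b\log m_r$. The theorem follows.
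\end{proof}

\section{Prescribed homotopy classes}\label{sec:htpy}

Two fillings $\Sigma\to X$ are \emph{equivalent} if they agree on $\partial\Sigma$, and every path with endpoints on $\partial\Sigma$ has path-homotopic images under the two. Equivalent fillings induce the same homomorphism $\pi_1\Sigma\to G$. When $\pi_2X=0$, equivalence is homotopy relative to the boundary.

\begin{theorem}\label{thm:class}
The following are equivalent. In particular, they all hold when $G$ is torsion-free.
\begin{enumerate}
\item Every nontrivial element of finite order in $G$ has finite centraliser.
\item There is $K$ such that every filling $\Sigma\to X$ with boundary length $m$ is equivalent to an admissible filling of area at most $Nm+K\Psi(b(\Sigma),m)$.
\item The least area in an equivalence class of fillings of the annulus is bounded by some function of the boundary length.
\end{enumerate}
\end{theorem}

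\begin{proof}
$(1)\Rightarrow(2)$. Follow the proof of Corollary~\ref{cor:fill}. Refilling a disc preserves the equivalence class. So it suffices to show that the map on each annulus or M\"obius band $M$ of Proposition~\ref{prop:cut} is equivalent to one of area at most $C$. A boundary path of $M$ represents an element $h$ of finite order.

Suppose $h\neq1$. The class of an annulus is determined by the image of a crossing arc, which ranges over a coset of the centraliser of $h$. The class of a M\"obius band is determined by a square root of $h$, which lies in that centraliser. As the boundary paths have bounded length, only finitely many classes occur. Fix an admissible representative of each.

Suppose $h=1$. An annulus is then equivalent to one that contracts both boundary paths and joins the two resulting points by a tube mapping to a path. This has area at most $20RN$. For a M\"obius band, recall that $G$ has finitely many conjugacy classes of elements of finite order \cite[III.$\Gamma$.3.2]{BH}. So the core is freely homotopic to a loop $w$ from a fixed finite list, with $w^2$ null-homotopic. Up to homotopy, $M$ is the union of a M\"obius band mapping onto $w$, which has area zero, and an annulus with null-homotopic boundary paths of bounded length. That annulus is treated as above.

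$(2)\Rightarrow(3)$ is clear.

$(3)\Rightarrow(1)$. Let $P$ be a loop representing an element $h\neq1$ of finite order, and let $z$ centralise $h$. There is a filling of the annulus with both boundary paths equal to $P$, in which an arc joining the two basepoints maps to $z$. By (3), it is equivalent to an admissible filling of area at most $A$, where $A$ does not depend on $z$.

Form $W$ as in Step 1 of Lemma~\ref{lem:realise}. Each circle of $\partial W$ maps into $X^1$ and misses the midpoints of the edges, so it is null-homotopic in $X$. Since $h\neq1$, no such circle is parallel to the core. The two caps therefore lie in the same component of $W$.

So the basepoints are joined by a simple path running along $\partial\Sigma$, the boundaries of the discs, and the arcs. The arcs map to points, so the image of this path has length at most $2|P|+LA$, with $L$ as in Remark~\ref{rem:genus}. It represents an element of $\langle h\rangle z$. As $\langle h\rangle$ is finite, there are only finitely many possibilities for $z$.
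\end{proof}

\begin{thebibliography}{KMTV}

\bibitem[AW]{AW} M.~Arenas and D.~T.~Wise. Linear isoperimetric functions for surfaces in hyperbolic groups. arXiv:2205.10096.

\bibitem[BH]{BH} M.~R.~Bridson and A.~Haefliger. \emph{Metric spaces of non-positive curvature}. Springer, Berlin, 1999.

\bibitem[Del]{Del} T.~Delzant. L'image d'un groupe dans un groupe hyperbolique. \emph{Comment. Math. Helv.} 70 (1995), 267--284.

\bibitem[DF]{DF} A.~Duncan and S.~Fulthorp. Orientable and non-orientable genus $n$ Wicks forms over hyperbolic groups. arXiv:1509.01308.

\bibitem[DG]{DG} F.~Dahmani and V.~Guirardel. Foliations for solving equations in groups: free, virtually free, and hyperbolic groups. \emph{J. Topol.} 3 (2010), 343--404.

\bibitem[GL]{GL} R.~I.~Grigorchuk and I.~G.~Lysionok. A description of solutions of quadratic equations in hyperbolic groups. \emph{Internat. J. Algebra Comput.} 2 (1992), 237--274.

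\bibitem[Gro]{Gro} M.~Gromov. Hyperbolic groups. In \emph{Essays in group theory}, 75--263. Springer, New York, 1987.

\bibitem[HJL]{HJL} O.~H\"aggstr\"om, J.~Jonasson and R.~Lyons. Explicit isoperimetric constants and phase transitions in the random-cluster model. \emph{Ann. Probab.} 30 (2002), 443--473.

\bibitem[KMTV]{KMTV} O.~Kharlampovich, A.~Mohajeri, A.~Taam and A.~Vdovina. Quadratic equations in hyperbolic groups are NP-complete. arXiv:1306.0941.

\bibitem[LS]{LS} N.~Lazarovich and M.~Sageev. Globally stable cylinders for hyperbolic CAT(0) cube complexes. arXiv:2107.13292.

\bibitem[Min]{Min} I.~Mineyev. Straightening and bounded cohomology of hyperbolic groups. \emph{Geom. Funct. Anal.} 11 (2001), 807--839.

\bibitem[Ols]{Ols} A.~Yu.~Ol'shanskii. Diagrams of homomorphisms of surface groups. \emph{Siberian Math. J.} 30 (1989), 961--979.

\bibitem[PSZ]{PSZ} H.~Petyt, D.~Spriano and A.~Zalloum. Stable cylinders and fine structures for hyperbolic groups and curve graphs. arXiv:2501.13600.

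\bibitem[RS]{RS} E.~Rips and Z.~Sela. Canonical representatives and equations in hyperbolic groups. \emph{Invent. Math.} 120 (1995), 489--512.

\end{thebibliography}

\end{document}
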